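\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\MC}{\mathcal C}
\newcommand{\MD}{\mathcal D}
\newcommand{\MV}{\mathcal V}
\newcommand{\Gw}{\Gamma_{\rm wedge}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Lighthill problem for the full Euler system]{Nonexistence of Regular Solutions of the Lighthill Problem for the Full Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}

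\begin{abstract}
We study the diffraction of a plane shock by a convex corner, when the state behind the shock is subsonic. Chen, Feldman, Hu, and Xiang proved that this problem has no regular solution in potential flow, and predicted that a subsonic Euler flow must contain a vortex sheet or an entropy wave. We prove the nonexistence of regular solutions for the full Euler system itself, for every adiabatic exponent, every corner angle, and every such incident shock. No smallness, convexity, or monotonicity is assumed, and the flow may have a vortical singularity on the wedge at which the density and velocity are merely bounded. If the diffracted shock weakens monotonically, any finite set of singular points can be allowed, provided that the particles crossing this shock do not reach the set in finite time. A piecewise smooth subsonic flow of this kind therefore contains a characteristic discontinuity. The proof counts the saddles of the pressure against the stagnation points of the pseudovelocity.
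\end{abstract}

\keywords{Lighthill problem, shock diffraction, full Euler system, free boundary problems, vortical singularity, vortex sheet, entropy wave}
\subjclass[2020]{35Q31, 35M30, 35L67, 35R35, 35B38, 76H05, 76L05}
\maketitle

\section{Introduction}

This paper concerns the Lighthill problem, in which a plane shock runs along a wall and is diffracted at a convex corner. It is one of the basic two-dimensional Riemann problems of gas dynamics, and in self-similar coordinates it becomes a free boundary problem for a system of mixed-composite type.

Experiments and computations \cite{Sk,ST} show a slipstream and a vortex behind the diffracted shock. Chen, Feldman, Hu, and Xiang \cite{CFHX} proved that the potential flow equation has no regular solution that is subsonic up to the corner. They inferred that the Euler system has to be used, and that its subsonic solutions should contain a vortex sheet or an entropy wave. This inference does not follow from a theorem on potential flow. A curved shock creates vorticity and entropy gradients, and these might cancel the singularity at the corner without any discontinuity being formed. Our objective is to examine this possibility for the full Euler system
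\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=0,\\
\partial_t\big(\rho(\frac12|\bu|^2+h)-p\big)+\dv\big(\rho(\frac12|\bu|^2+h)\bu\big)=0.
\end{cases}
\end{equation}
Here $\rho$, $\bu$, and $p$ are the density, velocity, and pressure. The gas is polytropic with exponent $\gamma>1$, so that the entropy $S$, temperature $T$, enthalpy $h=h(p,S)$, and sound speed $c$ satisfy
\[
p=e^S\rho^\gamma,\qquad T=\frac{p}{(\gamma-1)\rho},\qquad h=\gamma T,\qquad c^2=\frac{\gamma p}{\rho},\qquad dh=T\,dS+\frac{dp}\rho .
\]

Some care is needed in deciding which Euler flows to call regular. The gas at the two ends of the disturbed part of the wall has in general crossed shocks of different strengths. The entropy must then be discontinuous at some point of the wall, as in Ferri's vortical singularity of conical flow \cite{Fe}. We therefore admit such a point, and assume nothing there beyond boundedness, subsonicity, and continuity of the pressure.

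Our main result, Theorem \ref{main}, is that there is no subsonic solution even in this class. It holds for all corner angles and, as in \cite{CFHX}, for all incident shocks with a subsonic state behind them. Theorem \ref{finite} allows any finite number of singular points, under two further conditions, and Corollary \ref{cor} then gives the vortex sheet or entropy wave predicted in \cite{CFHX}. Theorem \ref{isen} treats the isentropic system. These are nonexistence results: we do not construct the flow with a vortex sheet, nor locate its discontinuity.

The proof in \cite{CFHX} rests on a maximum principle for a component of the velocity, which is lost when there is vorticity. We use the pressure instead. It satisfies an elliptic equation wherever the pseudovelocity is nonzero, but it may have maxima at stagnation points. The main observation is that each such maximum emits at least two particle paths, while conservation of mass forces these paths to form a forest. This produces enough saddles of the pressure to offset the maxima. A count on a sphere then shows that the velocity along the wall cannot first decrease and later increase. In a regular solution it would have to do so, since it is positive at both ends of the wall and cannot stay positive past the corner.

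The problem goes back to Lighthill's linear analysis for small angles \cite{Li}. Global solutions are known for the nonlinear wave system; see Kim \cite{Ki} and Chen, Deng, and Xiang \cite{CDX}. For potential flow, the related reflection problems were solved by Chen and Feldman \cite{CF,CFbook} and by Elling and Liu \cite{EL}, and Hu \cite{Hu} proved a nonexistence result for nonsymmetric wedges. Less is known for the Euler system. Serre \cite{Se} studied the minimum principle for the pressure, and showed formally that the vorticity in isentropic regular reflection is not square integrable. Chen, Feldman, and Xiang \cite{CFX} recently proved that the velocity is not in $H^1$ for a class of isentropic Riemann problems that includes the Lighthill problem. That obstruction comes from the curved shock and not from the corner, and it leaves open the flows with a point singularity considered here. We use the exponential growth of the vorticity along particle paths, as in \cite{Se,CFX}. The idea of counting saddles against extrema in the plane is classical; see Morse \cite{Mo} and Alessandrini and Magnanini \cite{AM}.

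In \S\ref{sec2} we formulate the problem, define regular solutions, and state the results. They are proved in \S\ref{sec3}. Appendix \ref{appA} describes the velocity near the corner and the other stagnation points, and Appendix \ref{appB} contains the counting lemma.

\section{Mathematical formulation of the Lighthill problem for the Euler system}\label{sec2}

We pass from the initial-boundary value problem to a free boundary problem in self-similar coordinates, and then specify the class of solutions.

\subsection{The Lighthill problem}
For $\sigma\in(0,\pi)$, the gas occupies the sector
\[
\Lambda=\{(r\cos\vartheta,r\sin\vartheta): r>0,\ -\sigma<\vartheta<\pi\}.
\]
Its vertex is the corner $\MC$. We call $\{\vartheta=\pi\}$ the upstream face and $\{\vartheta=-\sigma\}$ the downstream face. State $(0)$ is $(\rho_0,\mathbf 0,p_0)$, and state $(1)$ is the state $(\rho_1,(u_1,0),p_1)$ behind a vertical shock that moves to the right into state $(0)$. Throughout, $0<u_1<c_1$.

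\smallskip
{\bf Problem 2.1} (initial-boundary value problem). Solve \eqref{euler} in $\Lambda$, with $\bu$ tangent to $\partial\Lambda$, starting from state $(1)$ in $\{x_1<0,\ x_2>0\}$ and state $(0)$ in the rest of $\Lambda$.

\smallskip
We look for solutions depending on $\bx=(\xi,\eta)=\mathbf x/t$. Introduce the pseudovelocity $\bU=\bu-\bx$, and set $q=|\bU|$ and $B=h+\frac12q^2$. Then \eqref{euler} becomes
\begin{equation}\label{ss}
\begin{gathered}
\dv(\rho\bU)+2\rho=0,\qquad \dv(\rho\bU\otimes\bU)+\nabla p+3\rho\bU=0,\\
\dv(\rho B\bU)+\rho(2B+q^2)=0 .
\end{gathered}
\end{equation}
A dot will denote $\bU\cdot\nabla$. Lipschitz solutions satisfy
\begin{equation}\label{lag}
\dot\bu=\dot\bU+\bU=-\frac{\nabla p}\rho,\qquad \dot S=0,\qquad \dot B=-q^2,\qquad \dv\bu=-\frac{\dot p}{\rho c^2},
\end{equation}
and consequently
\begin{equation}\label{def}
(c^2I-\bU\otimes\bU):\nabla\bu=0 .
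\end{equation}
The flow is called (pseudo)subsonic where $q<c$. We write $\omega=\operatorname{curl}\bu$ and $(a_1,a_2)^\perp=(-a_2,a_1)$.

\subsection{Shock relations and the boundary value problem in self-similar coordinates}
Consider a shock with unit normal $\bn$ pointing into state $(0)$, which lies ahead of it. Its normal speed is $s=\bx\cdot\bn$. The Rankine--Hugoniot and entropy conditions say that $s>c_0$ and that, behind the shock,
\begin{equation}\label{RH}
\bu=\mathsf u(s)\bn,\qquad p=\mathsf p(s):=p_0+\rho_0s\,\mathsf u(s),\qquad \rho=\frac{\rho_0s}{s-\mathsf u(s)},
\end{equation}
where $\mathsf u(s)=\frac2{\gamma+1}(s-c_0^2/s)$. We recall from \cite{CFr} that
\begin{equation}\label{RH2}
\mathsf u>0,\qquad \mathsf p'>0,\qquad 0<s-\mathsf u<c,
\end{equation}
and that $dS/ds>0$. The incident shock is a line $\xi=\xi_1$ with $u_1=\mathsf u(\xi_1)$. By \eqref{RH2}, it meets the sonic circle $|\bx-(u_1,0)|=c_1$ of state $(1)$ at a point $P_1=(\xi_1,\eta_1)$ with $\eta_1>0$. This circle meets the upstream face at $P_0=(u_1-c_1,0)$.

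\smallskip
{\bf Problem 2.2} (boundary value problem). Solve \eqref{ss} in $\Lambda$, with $\bU$ tangent to $\partial\Lambda$, so that for large $|\bx|$ the solution is state $(1)$ in $\{\xi<\xi_1,\ \eta>0\}$ and state $(0)$ elsewhere.

\subsection{Regular solutions}
We use the same configuration as \cite{CFHX}. Let $\Gso$ be the arc of the sonic circle from $P_0$ to $P_1$ in $\{\eta\ge0\}$. All arcs include their endpoints.

\smallskip
{\bf Problem 2.3} (free boundary problem). Find a $C^1$ arc $\Gsh$ from a point $P_2\ne\MC$ of the downstream face to $P_1$ which, together with $\Gso$ and $\Gw=[P_0,\MC]\cup[\MC,P_2]$, bounds a Jordan domain $\Omega\subset\Lambda$. Find a bounded solution of \eqref{ss} in $\Omega$, with $\inf\rho>0$ and $\inf p>0$, that is continuous up to $\Gsh\cup\Gso$ and satisfies:
\begin{enumerate}
\item[(i)] the relations \eqref{RH} on $\Gsh$, with $s>c_0$ and with $\bn$ the exterior normal;
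\item[(ii)] it equals state $(1)$ on $\Gso$;
\item[(iii)] $\bU$ is tangent to $\Gw$;
\item[(iv)] $\sup q/c<1$ outside each neighborhood of $\Gso$.
\end{enumerate}
Extension by states $(0)$ and $(1)$ then gives a solution of Problem 2.2.

\begin{definition}\label{iso}
A solution of Problem 2.3 has \emph{isolated singularities} if there is a finite set $F\subset\overline\Omega\setminus(\Gsh\cup\Gso)$, containing $\MC$, such that:
\begin{enumerate}
\item[(a)] in $\overline\Omega\setminus F$, the solution is locally Lipschitz and $\bU\neq0$;
\item[(b)] $\Gsh\setminus\{P_1\}$ is $C^2$, the solution is $C^1$ in a relative neighborhood of it, and $\bU$ is normal to it at only finitely many points.
\end{enumerate}
\end{definition}

\begin{definition}\label{reg}
A solution with isolated singularities is \emph{regular} if there is a point $P\in F\cap\Gw$ such that the pressure has a limit at $P$ and the entropy has a limit at each point of $F\setminus\{P\}$.
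\end{definition}

\begin{remark}\label{remP}
The point $P$, which may be the corner, is the vortical singularity. By \eqref{lag}, $S$ is constant on each component of $\Gw\setminus F$. So, unless the shock is exactly as strong at $P_2$ as at $P_1$, the entropy has no limit at some point of $F\cap\Gw$. Definition \ref{reg} permits this forced discontinuity.
\end{remark}

\begin{remark}
The velocity is not assumed to be continuous at any point of $F$, and no bound on derivatives is imposed near $F$. Weak discontinuities are allowed. The smoothness required near $\Gsh\cup\Gso$ is comparable to that in \cite{CFX}. The shock need not be convex or a graph, and it need not satisfy the nontangency condition of \cite{CFHX}.
\end{remark}

\begin{theorem}[\bf main theorem]\label{main}
Let $\gamma>1$, $\sigma\in(0,\pi)$, and $0<u_1<c_1$. Then the Lighthill problem for the full Euler system has no regular solution in the sense of Definition {\rm\ref{reg}}.
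\end{theorem}

When the strength of the diffracted shock varies monotonically, the hypothesis on the entropy can be replaced by one on particle paths.

\begin{theorem}\label{finite}
For the same parameters, no solution with isolated singularities and with $p\in C(\overline\Omega)$ satisfies both of the following conditions at every point $Y\in\Gsh\setminus\{P_1,P_2\}${\rm:}
\begin{enumerate}
\item[\rm(a)] the derivative of $p$ along $\Gsh$ is nonzero at $Y${\rm;}
\item[\rm(b)] the integral curve of $\bU$ starting at $Y$ does not reach $F$ in finite time.
\end{enumerate}
\end{theorem}

Condition (b) always holds for almost every $Y$; see Lemma \ref{flow}. That it holds for every $Y$ is an assumption.

\begin{corollary}\label{cor}
Suppose that a solution of Problem {\rm2.3} has all the properties listed in Theorem {\rm\ref{finite}}, except that local Lipschitz continuity in $\overline\Omega\setminus F$ is required only up to each side of finitely many $C^1$ arcs. Then one of these arcs carries a vortex sheet or an entropy wave.
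\end{corollary}

For the isentropic system, $S$ is a constant and the energy equation is dropped. Problem 2.3 and Definition \ref{iso} are unchanged, except that $\mathsf u(s)$ is now determined by \eqref{RH} and $p=e^S\rho^\gamma$.

\begin{theorem}\label{isen}
For the isentropic system and the same parameters, there is no solution with isolated singularities for which, for some $P\in F\cap\Gw$, the pressure has a limit at $P$ and $\omega$ is locally bounded in $\overline\Omega\setminus\{P\}$.
\end{theorem}

\section{Proof of the main theorem --- Theorem \ref{main}}\label{sec3}

Fix a solution with isolated singularities. Glue $\overline\Omega$ to its mirror image along $\Gw$. The result is a closed topological disk $\MD$, flat except for a conical point at $\MC$; we denote its interior by $\MD^\circ$. Extend scalars evenly and vectors by reflection, and add to $F$ its mirror image. By the slip condition, the extension is a locally Lipschitz solution in $\MD\setminus F$. By \eqref{RH2} and the condition on $\Gso$, $\bU$ points strictly into $\MD$ along $\partial\MD$.

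A \emph{trajectory} is a maximal integral curve of $\bU$ in $\MD\setminus F$, with parameter $\tau$. It \emph{issues from} $X\in F$ if it tends to $X$ backward, in finite or infinite time. Let $o(X)$ be the number of trajectories issuing from $X$. For $X\in\MD^\circ\setminus F$, put $o(X)=1$.

\begin{lemma}\label{flow}
{\rm(a)} Forward, every trajectory tends to a point of $F$. Backward, it reaches $\partial\MD$ or tends to a point of $F$.

{\rm(b)} Almost every point lies on a trajectory that starts on $\partial\MD$ and exists for all later times.

{\rm(c)} $\sum_{X\in F}o(X)\le\#F-1$.
\end{lemma}

\begin{proof}
Since $B$ is bounded and $\dot B=-q^2$, a trajectory spends only a finite time outside any neighborhood of $F$. Its speed is bounded and $F$ is finite, so (a) follows.

By \eqref{ss}, the flow for time $\tau$ multiplies the measure $\rho\,d\bx$ by $e^{-2\tau}$. A point that reaches $F$ within time $\tau_0$, in either direction, is within distance $C\varepsilon$ of $F$ at one of the times $j\varepsilon$, $|j|\le\tau_0/\varepsilon$. These points thus have measure $O(\varepsilon)$ for every $\varepsilon$, and form a null set. The set of points whose trajectories exist for all negative times is mapped into itself by the backward flow, which increases mass by a factor greater than one. It is therefore null as well. This proves (b).

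The trajectories issuing from $F$ are the edges of a graph embedded in $\MD^\circ$, with vertex set $F$. A cycle in this graph would enclose an open set that no trajectory from $\partial\MD$ can enter, contrary to (b). So the graph is a forest, which gives (c).
\end{proof}

By \eqref{lag}, there are functions $\lambda,\beta\in L^\infty_{\rm loc}(\MD\setminus F)$ such that
\begin{equation}\label{lb}
\nabla S=\lambda\rho\bU^\perp,\qquad \nabla B+\bU=-\beta\rho\bU^\perp .
\end{equation}
The momentum equation in Crocco's form, $\nabla B+\bU=T\nabla S-\omega\bU^\perp$, gives
\begin{equation}\label{om}
\omega=\rho(\beta+T\lambda).
\end{equation}
Put $\MV=|\lambda|+|\beta|$. We call $X\in F$ \emph{tame} if $\MV=0$ almost everywhere on the union of the trajectories that tend to $X$ forward. Let $\Delta_r(X)$ denote the disk of radius $r$ about $X$. Fix $r_0$ so that the disks $\Delta_{2r_0}(X)$, $X\in F$, are disjoint and do not meet $\partial\MD$.

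\begin{lemma}\label{tame}
If $S$ has a limit at $X\in F$, then $X$ is tame. If $X$ is tame, then
\begin{equation}\label{exit}
\MV(Y)\le Ce^{-\tau(Y)}\qquad\text{for a.e. }Y\in\Delta_{r_0}(X),
\end{equation}
where $\tau(Y)$ is the time at which the trajectory of $Y$ first leaves $\Delta_{r_0}(X)$, and $\tau(Y)=\infty$ if it never does.
\end{lemma}

\begin{proof}
The curl of \eqref{lb} gives $\dv(\lambda\rho\bU)=0$ and $\dv(\beta\rho\bU)=-\omega$ in distributions. Flow-box coordinates for $\bU$ are bi-Lipschitz. Hence, by \eqref{ss} and \eqref{om}, along almost every trajectory
\begin{equation}\label{ode}
\dot\lambda=2\lambda,\qquad \dot\beta=\beta-T\lambda .
\end{equation}
The solution extends across $\Gso$ by state $(1)$ as a Lipschitz solution, and $\MV=0$ in state $(1)$. So $\MV=0$ on almost every trajectory from $\Gso$. On $\Gsh$, the jump conditions give $B=h_0+\frac12|\bx|^2$, and $\bU$ and $-\bx$ have the same tangential component. The tangential component of $\nabla B+\bU$ therefore vanishes, so that $\beta=0$ on $\Gsh$.

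If $S$ has a limit at $X$, it is constant on the union of the trajectories that tend to $X$. Then $\nabla S=0$, and so $\lambda=0$, almost everywhere on this set. By Lemma \ref{flow}(b) and \eqref{ode}, also $\beta=0$ there.

Integrating \eqref{ode} backward gives $\MV(0)\le Ce^{-\tau}\MV(\tau)$ for $\tau\ge0$. Since $\MV$ is bounded near $\partial\Delta_{r_0}(X)$, this proves \eqref{exit} where $\tau(Y)<\infty$. If $\tau(Y)=\infty$, the trajectory tends to $X$ by Lemma \ref{flow}(a), and tameness applies.
\end{proof}

By Lemma \ref{holder}, the solution is H\"older continuous near each tame point, and $\bu(\MC)=0$ if $\MC$ is tame. A regular solution therefore has the following property, once we rename $P$ in the case where all points of $F$ are tame:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
P\in F\cap\Gw,\qquad p\in C(\MD),\qquad\text{all points of $F\setminus\{P\}$ are tame,}\\
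\text{and $P=\MC$ if $P$ is tame.}
\end{gathered}
\end{equation}
We assume \eqref{H} from now on, and derive a contradiction.

Let $f$ be a continuous function on a surface. A point $X$ is a \emph{saddle of order} $\mu\ge1$ if there are $\mu+1$ piecewise $C^1$ arcs starting at $X$, and otherwise disjoint, with two properties. First, $f<f(X)$ on the arcs, apart from $X$. Second, each sector between consecutive arcs contains points arbitrarily close to $X$ at which $f>f(X)$. A saddle is not a local extremum.

We shall use the following form of the \emph{similarity principle}. Suppose that a complex function $g\in W^{1,2}$ satisfies, near $z=0$,
\begin{equation}\label{sim}
|g_{\bar z}|\le C|z|^\alpha|g_z|+K(z)|g|,\qquad \alpha>0,\quad K\in L^4 .
\end{equation}
Then either $g\equiv0$ near $0$, or $g=Az^n(1+o(1))$ with $A\ne0$ and an integer $n\ge0$. Indeed, by the representation theorem of Bers--Nirenberg and Bojarski \cite{BN,Bo}, $g=e^{g_1}(g_2\circ\chi)$, where $g_1$ is continuous, $g_2$ is holomorphic, and $\chi$ is quasiconformal with complex dilatation $O(|z|^\alpha)$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Ch.~V]{LV}, $(\chi(z)-\chi(0))/z$ has a finite nonzero limit at $0$.

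\begin{lemma}\label{press}
The pressure is not constant on any open set. Let $X\in\MD^\circ\setminus\{P\}$ and $\bU(X)\ne0$. Then $o(X)\ge1$ and $p$ is $C^1$ near $X$. Either $\nabla p(X)\neq0$, in which case we put $\mu(X)=0$, or $X$ is a saddle of $p$ of some order $\mu(X)\ge1$.
\end{lemma}

\begin{proof}
If $X\in F$, then $X$ is tame and $X\ne\MC$. Peano's theorem gives $o(X)\ge1$. Near $X$, equations \eqref{def} and $\operatorname{curl}\bu=\omega$ form an elliptic system with continuous coefficients and bounded right-hand side, so $\bu\in W^{1,4}$. Also $S$ and $B$ are Lipschitz there. Thus, whether or not $X\in F$, the whole solution is in $W^{1,4}$ near $X$.

Write $\bU=q(\cos\theta,\sin\theta)$ and $\mathsf A=I-c^{-2}\bU\otimes\bU$. Substituting \eqref{lag} in the identity $\bU\dv\bU-\dot\bU=-q^2(\nabla\theta)^\perp$, we obtain
\begin{equation}\label{ptheta}
\frac{\mathsf A\nabla p}{\rho}=\bU-q^2(\nabla\theta)^\perp .
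\end{equation}
Divide by $q^2$, take the divergence, and use \eqref{lag} again:
\begin{equation}\label{peq}
\dv\Big(\frac{\mathsf A\nabla p}{\rho q^2}\Big)=\dv\frac{\bU}{q^2}=\frac{2-q^2/c^2}{\rho q^4}\,\bU\cdot\nabla p .
\end{equation}
This is a uniformly elliptic equation with $W^{1,4}$ coefficients, so $p\in C^1\cap W^{2,2}$ near $X$. Choose affine coordinates $z$ centered at $X$ in which the principal part at $X$ is the Laplacian. Then $g=p_z$ satisfies \eqref{sim}. Hence either $p$ is constant near $X$, or $p_z=Az^n(1+o(1))$ and
\[
p-p(X)=\tfrac2{n+1}\operatorname{Re}(Az^{n+1})+o(|z|^{n+1}).
\]
In the second case the assertion holds with $\mu(X)=n$.

The points $X$ under consideration form a connected dense set, in which each of the two alternatives is an open condition. If the first occurred, $p$ would be constant. Then $s$ would be constant on $\Gsh$. Its derivative along $\Gsh$ is the curvature times the tangential component of $\bx$, and this component has finitely many zeros by Definition \ref{iso}(b). So $\Gsh$ would be straight and $\bu(P_2)=(u_1,0)$, violating the slip condition.
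\end{proof}

At a stagnation point, equation \eqref{peq} is singular and $p$ can have a maximum. The next lemma shows that this is always compensated by issuing trajectories. For such a point $X\ne P$, the velocity is not constant near $X$, by \eqref{lag} and Lemma \ref{press}. So Lemma \ref{expand} gives an integer $k=k(X)\ge2$, an exponent $a>1$, and $A>0$, such that the polar components of $\mathbf v=\bu-\bu(X)$ about $X$ are
\begin{equation}\label{exp}
v_r=Ar^{a-1}(\cos a\vartheta+o(1)),\qquad v_\vartheta=-Ar^{a-1}(\sin a\vartheta+o(1)).
\end{equation}
Here $a\vartheta$ increases by $2\pi k$ on a circuit around $X$ in $\MD$, and $\bU=\mathbf v-r\mathbf e_r$.

\begin{lemma}\label{stag}
Let $X\in F\setminus\{P\}$ and $\bU(X)=0$. Then $X$ is not a local minimum of $p$, and there is an integer $\mu(X)\ge-1$ with
\[
\mu(X)+o(X)-1\ge k(X)-2
\]
such that $X$ is not a local maximum if $\mu(X)\ge0$, and is a saddle of order $\mu(X)$ if $\mu(X)\ge1$.
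\end{lemma}

\begin{proof}
Let $H=B-h(p(X),S)$. Then $H(X)=0$, $\dot H=-q^2$, and $H-\frac12q^2$ has the sign of $p-p(X)$. By \eqref{lb} and \eqref{exit}, $\nabla H+\bU$ is a bounded multiple of $\bU^\perp$ near $X$. We divide the proof into three steps.

\smallskip
1. On the $k$ rays where $\cos a\vartheta=-1$, we have $H_r=r-v_r+O(|v_\vartheta|)$. Hence, on these rays,
\[
H=\frac{r^2}2+\frac Aar^a+o(r^a),\qquad \frac{q^2}2\ge\frac{r^2}2+Ar^a+o(r^a).
\]
Since $a>1$, it follows that $p<p(X)$ on them for small $r>0$.

\smallskip
2. Between two consecutive rays lies one of the $k$ sectors $Q$ on which $\cos a\vartheta\ge\sqrt3/2$ and $0<r\le r_1$. If $r_1$ is small, \eqref{exp} shows that $\bU$ points into $Q$ along both straight sides.

Suppose that some trajectory stays in $Q$ and tends to $X$. Then $v_r<r$ at points of $Q$ arbitrarily close to $X$, so $\lim_{r\to0}Ar^{a-2}\le2/\sqrt3$. As $2/\sqrt3<\sqrt3$, we get $|\mathbf v|^2<2rv_r$, that is, $q<r$, in $Q$ near $X$. Along the trajectory $H$ decreases to $0$. If $p\le p(X)$ on a final part of it, then $0<2H\le q^2$ there, and
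\[
\frac d{d\tau}\sqrt{2H}=-\frac{q^2}{\sqrt{2H}}\le-q .
\]
The remaining length of the trajectory is then at most $\sqrt{2H}$, so $r\le\sqrt{2H}\le q$. This is a contradiction. Therefore $Q$ contains points arbitrarily close to $X$ at which $p>p(X)$.

Suppose instead that no such trajectory exists. By Lemma \ref{flow}(a), every trajectory starting in $Q$ leaves it through $\{r=r_1\}$. Take starting points tending to $X$, and a limit $Y$ of their first exit points. By continuous dependence, the backward trajectory of $Y$ stays in $Q$. So it issues from $X$.

\smallskip
3. Let $j$ be the number of sectors of the first kind, and put $\mu(X)=j-1$. Then $o(X)\ge k-j$. If $j\ge2$, we separate these sectors by $j$ of the rays of Step 1, and obtain a saddle of order $j-1$.
\end{proof}

We turn to the boundary. Let $\Sigma$ be the sphere obtained by gluing two copies of $\MD$ along $\partial\MD$, and extend $p$ evenly to $\Sigma$. The points of $\MD^\circ$ and the interior points of $\Gsh$ have two copies in $\Sigma$, whereas $P_0$ and $P_2$ have one.

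\begin{lemma}\label{shock}
There is an integer $N\ge0$ such that the copies of $\Gsh\setminus\{P_1\}$ in $\Sigma$ contain $N$ saddles of $p$ of order one and at most $N+1$ local extrema of $p$.
\end{lemma}

\begin{proof}
Orient $\Gsh$ from $P_2$ to $P_1$, with unit tangent $\bt=\bn^\perp$. Define $\kappa$ by $\partial_\bt\bn=\kappa\bt$, and let $b=\bx\cdot\bt$. Then
\[
\partial_\bt s=\kappa b,\qquad \partial_\bt b=1-\kappa s,\qquad \bU=-(s-\mathsf u)\bn-b\bt,\qquad \partial_\bt\bu=\kappa(\mathsf u'b\,\bn+\mathsf u\,\bt).
\]
The function $b$ has finitely many zeros. The slip condition gives $b(P_2)=0$, and $\bn(P_1)=(1,0)$ gives $b(P_1)=\eta_1>0$. The normal component of the right-hand side of \eqref{ptheta} is $\bU\cdot\bn+\bU\times\partial_\bt\bU=\bU\times\partial_\bt\bu$. Thus
\begin{equation}\label{bc}
\partial_\bt p=\kappa\,\mathsf p'b,\qquad \mathsf A\nabla p\cdot\bn=\kappa\rho\big(\mathsf u'b^2-\mathsf u(s-\mathsf u)\big).
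\end{equation}
In particular, $\nabla p=0$ where $\kappa=0$, and $\partial_\bn p$ has the sign of $-\kappa$ where $b=0$.

Let $p$ have a local extremum at an interior point of $\Gsh$. Hopf's lemma for \eqref{peq} gives $\partial_\bn p\ne0$ there, so $\kappa\neq0$ and $b=0$. At a maximum, $\kappa<0$, and hence $\partial_\bt b>0$. At a minimum, $\kappa>0$, and $b$ has the sign of $\partial_\bt p$ nearby. In both cases $b$ changes sign from negative to positive.

Where $b$ changes sign from positive to negative, $\partial_\bt b\le0$, and so $\kappa>0$. By \eqref{bc}, $p$ has a strict local maximum along $\Gsh$ there, and increases into $\Omega$. Such a point is a saddle of order one in $\Sigma$. Let $m$ be the number of these points on $\Gsh$.

If $b>0$ just after $P_2$, there are $m$ sign changes from negative to positive. Allowing for $P_2$, we have at most $2m+1$ extrema in $\Sigma$, and we take $N=2m$. If $b<0$ just after $P_2$, there are $m+1$ such sign changes. In this case $\partial_\bt b(P_2)\le0$, and the preceding argument shows that $P_2$ is a saddle too. There are then at most $2m+2$ extrema, and we take $N=2m+1$.
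\end{proof}

The next lemma uses a barrier of the kind employed at sonic arcs in \cite{BCF}.

\begin{lemma}\label{sonic}
There is no neighborhood of $\Gso$ in which $p\ge p_1$.
\end{lemma}

\begin{proof}
Suppose that there is. Take polar coordinates $(r,\vartheta)$ about $(u_1,0)$, with $\vartheta=0$ at an interior point of $\Gso$, and put $x=c_1-r$. Near this point $\MV=0$. So $S=S_1$ and $\bu=(u_1,0)+\nabla\psi$, where $\psi\in C^{1,1}$, $|\nabla\psi|\le Cx$, and $|\psi|\le Cx^2$. Integrating $\nabla B=-\bU$ gives
\[
0\le h-h_1=r\psi_r-\psi-\tfrac12|\nabla\psi|^2 .
\]
Thus $(\psi/r)_r\ge0$, which implies $\psi\le0$ and $\psi_r\ge-Cx^2$. By \eqref{def}, $L\psi=0$ for the linear operator $L=(c^2I-\bU\otimes\bU):D^2$. The strong maximum principle \cite[Ch.~9]{GT} and Lemma \ref{press} give $\psi<0$ for $x>0$.

Since $c\ge c_1$, the radial coefficient of $L$ is $c^2-(r-\psi_r)^2\ge2c_1x-Cx^2$. The tangential coefficient is $c_1^2+O(x)$. Let $\varphi=x^{7/4}-\vartheta^4$. On the set $\{\varphi>0,\ 0<x<x_0\}$, with $x_0$ small,
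\[
L\varphi\ge\Big(\frac{21}8-\frac74\Big)c_1x^{3/4}-Cx^{7/4}-C\vartheta^2\ge\frac78c_1x^{3/4}-Cx^{7/8}>0 .
\]
For small $\varepsilon>0$, we have $\psi+\varepsilon\varphi\le0$ on the boundary of this set, and hence inside. On $\vartheta=0$ this says $\psi\le-\varepsilon x^{7/4}$, contradicting $|\psi|\le Cx^2$.
\end{proof}

We can now prove the key estimate. For $X\in\MD^\circ\setminus\{P\}$, define
\[
d(X)=\mu(X)+o(X)-1 .
\]
By Lemmas \ref{press} and \ref{stag}, $d(X)\ge0$. Put $\delta=0$ if $p\le p_1$ in a neighborhood of $\Gso$, and $\delta=1$ otherwise. Put $\epsilon_P=1$ if $P$ is a local extremum of $p$, and $\epsilon_P=0$ otherwise.

\begin{lemma}\label{key}
Under \eqref{H},
\begin{equation}\label{count}
\sum_{X\in\MD^\circ\setminus\{P\}}d(X)+\delta+o(P)\le\epsilon_P\le1 .
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma \ref{morse} to $p$ on $\Sigma$. The maximum over a component of $\{p>t\}$, and the minimum over a component of $\{p<t\}$, are attained at local extrema. Suppose that such a point lies on a copy of $\Gso$. Then the component contains both copies of $\Gso$, on which $p=p_1$. By Lemma \ref{sonic}, it is a component of a superlevel set. So $\delta=0$, and the maximum is also attained at $P_0$.

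We may therefore form the sets $E_\pm$ of Lemma \ref{morse} from the following points: the point $P_0$ if $\delta=0$; at most $N+1$ points on the shock; the two copies of $P$ if $\epsilon_P=1$; and the two copies of each $X$ with $\mu(X)=-1$. No point is needed in both sets, because $p$ is nowhere locally constant. The saddles include the $N$ points of Lemma \ref{shock} and the two copies of each $X$ with $\mu(X)\ge1$. Lemma \ref{morse} shows that the latter are finite in number, and that
\[
2\sum_{X\ne P}\mu(X)+N\le(1-\delta)+(N+1)+2\epsilon_P-2 .
\]
As all terms are integers, $\sum_{X\neq P}\mu(X)\le\epsilon_P-\delta$. By Lemma \ref{flow}(c), $\sum_{X\ne P}(o(X)-1)+o(P)\le0$. Adding the two inequalities gives \eqref{count}.
\end{proof}

Parametrize $\Gw$ by arc length $\ell$, increasing from $P_0$ to $P_2$, with $\ell=0$ at $\MC$ and $\ell=\ell_P$ at $P$. Let $w(\ell)$ be the component of $\bu$ in this direction. Then the pseudovelocity along the wall is $w-\ell$, and
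\begin{equation}\label{wall}
\rho\,(w-\ell)\,w'=-p_\ell,\qquad w(P_0)=u_1,\qquad w(P_2)=\mathsf u(s(P_2))>0 .
\end{equation}
One more lemma is needed because the velocity may be discontinuous at $P$.

\begin{lemma}\label{arrive}
Suppose that $P$ is not tame, $\ell_P\le0$, and $w\ge u_1$ for $\ell<\ell_P$. Then $o(P)\ge2$.
\end{lemma}

\begin{proof}
Take a point $Y$ on the upstream face slightly to the left of $P$. Let $\Phi_y(\tau)$ be the trajectory starting at $Y+(0,y)$, for $0\le y\le y_0$. The trajectory $\Phi_0$ has speed at least $u_1$. It reaches $P$ at a time $\tau_*$, which is small if $Y$ is close to $P$, and $B$ has a limit $B_*$ along it.

Recall that $q^2=2(B-h(p,S))$, that $p$ is continuous, and that $\dot S=0$ and $|\dot B|\le C$. We may thus choose first $Y$ and then $y_0$ so that, for $0\le\tau\le2\tau_*$ and as long as they exist, all $\Phi_y$ stay in $\Delta_{r_0}(P)$ and have speed at least $u_1/2$. Using $\dot B=-q^2$ and continuous dependence up to a time slightly less than $\tau_*$, we reduce $y_0$ so that
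\begin{equation}\label{gap}
B(\Phi_y(0))\ge B_*+\frac{\tau_*u_1^2}8,\qquad B(\Phi_y(2\tau_*))\le B_*-\frac{\tau_*u_1^2}8
\end{equation}
whenever these points are defined. By Lemma \ref{flow}(b), we can also arrange that $\Phi_{y_0}$ exists for all $\tau>0$. The set
\[
R=\{\Phi_y(\tau):0\le y<y_0,\ 0<\tau<2\tau_*\}
\]
is open in $\overline\Omega$, and $|\nabla B|\le C$ in $R$ by \eqref{lb} and \eqref{ode}.

Since $P$ is not tame, some trajectory in $\Omega$ tends to $P$ in infinite time. Along it $q^2$ converges and is integrable, so $q\to0$. Near $P$ it therefore lies outside $R$. Follow a small circle $\partial\Delta_r(P)$ into $\Omega$ from its point on $\Phi_0$. The circle meets this trajectory, so it has a first point $Z\notin R$, and $Z\in\Omega$. Moreover, $|B(Z)-B_*|\le Cr$.

Write $Z=\lim\Phi_{y_i}(\tau_i)$ with $(y_i,\tau_i)\to(y,\tau)$. If the backward trajectory of $Z$ existed for time $\tau$, we would have $Z=\Phi_y(\tau)$. For small $r$, the choice of $y_0$ excludes $y=y_0$, and \eqref{gap} excludes $\tau=0$ and $\tau=2\tau_*$. This would give $Z\in R$. Hence the trajectory through $Z$ issues from $P$, and so does its mirror image.
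\end{proof}

\begin{proof}[\bf Proof of the main theorem --- Theorem {\rm\ref{main}}]
We show that \eqref{H} is impossible, in three steps.

\smallskip
1. By \eqref{count}, $p$ has finitely many critical points in $\MD^\circ\setminus F$. Its normal derivative on the wall vanishes by symmetry. By \eqref{wall}, finitely many points divide $\Gw$ into intervals on each of which $w-\ell$, $p_\ell$, and $w'$ are continuous and nonzero. Also, $w$ is continuous except possibly at $P$.

We claim that $w'$ does not change sign at a point $X\ne P$ with $d(X)=0$. If $\bU(X)\ne0$, then $p_\ell(X)\ne0$, and the claim follows from \eqref{wall}. If $\bU(X)=0$, then $k(X)=2$. The values of $a\vartheta$ on the two wall rays then differ by $2\pi$, and $\sin a\vartheta=0$ on them by the slip condition. By \eqref{exp}, $v_r$ has the same strict sign on both rays. So $w-w(X)$ changes sign at $X$, which proves the claim.

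\smallskip
2. There is $\ell_*<\min\{\ell_P,0\}$ with $w'(\ell_*)<0$. Otherwise $w\ge u_1$ for all $\ell<\min\{\ell_P,0\}$. If $P$ is tame or $\ell_P>0$, this minimum is $0$ and $\MC$ is tame, so we contradict $\bu(\MC)=0$. In the remaining case, Lemma \ref{arrive} contradicts \eqref{count}.

If $\delta=0$, then $p_\ell<0$ near $P_0$, and so $w'>0$ there. By Step 1, we then have $d(X)\ge1$ for some $X$ between $P_0$ and $\ell_*$. Whether $\delta=0$ or $\delta=1$, it now follows from \eqref{count} that
\[
\epsilon_P=1,\qquad o(P)=0,\qquad d(X)=0\quad\text{for all $X\neq P$ between $\ell_*$ and $P_2$}.
\]

\smallskip
3. By Step 1, $w$ decreases from $\ell_*$ up to $P$. Since $o(P)=0$, we have $w-\ell>0$ just before $P$ and $w-\ell<0$ just after $P$. In particular,
\[
w(\ell_P-)\ge\ell_P\ge w(\ell_P+).
\]
By \eqref{wall}, $p$ increases just before $P$. The extremum at $P$ is therefore a maximum, and $p_\ell<0$ just after $P$. By \eqref{wall} again, $w'<0$ there, and by Step 1 $w$ decreases from $P$ up to $P_2$.

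Thus $w$ decreases along the whole downstream face. Moreover $w(0+)\le0$: this follows from the last display if $P=\MC$, and from $\bu(\MC)=0$ if $P\ne\MC$. Hence $w(P_2)<0$, which contradicts \eqref{wall}.
\end{proof}

\begin{remark}
Convexity of the corner enters through $k(\MC)\ge2$. At a concave corner, the mode $k=1$ has bounded velocity, and the lower bound $d(\MC)\ge0$ is lost. This is consistent with the existence of regular reflections in potential flow \cite{CF,CFbook}.
\end{remark}

\begin{proof}[\bf Proof of Theorem {\rm\ref{finite}}]
We verify \eqref{H}. Let $J$ be a compact subarc of $\Gsh\setminus\{P_1,P_2\}$. By (a) and $dS/ds>0$, $|\lambda|$ has a positive lower bound on $J$. On the other hand, $\lambda$ is bounded outside the disks $\Delta_{r_0}(X)$, $X\in F$. By \eqref{ode}, there is $\tau_0$ such that almost every trajectory from $J$ lies in the union of the closed disks for all $\tau\ge\tau_0$. By (b), the flow is defined and continuous on $J\times[0,\infty)$. So it maps the whole connected set $J\times[\tau_0,\infty)$ into this union, and hence into one disk.

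It follows that all trajectories from $\Gsh\setminus\{P_1,P_2\}$ tend to the same point $P\in F\cap\overline\Omega$. Almost every trajectory in $\Omega$ that tends to another point comes from $\Gso$, and carries $\MV=0$. So the other points of $F\cap\overline\Omega$ are tame, and $S$ is continuous at them. By (a), $S(P_2)\ne S(P_1)$, and Remark \ref{remP} shows that $P\in\Gw$. Thus \eqref{H} holds, which is impossible.
\end{proof}

\begin{proof}[\bf Proof of Corollary {\rm\ref{cor}}]
If the solution were continuous across all the arcs, it would be locally Lipschitz in $\overline\Omega\setminus F$, contrary to Theorem \ref{finite}. So it jumps across one of them. A jump with nonzero mass flux is supersonic on one side \cite{CFr}, which Problem 2.3(iv) excludes. Hence the mass flux vanishes, and the jump is in the tangential velocity or in the entropy.
\end{proof}

\begin{proof}[\bf Proof of Theorem {\rm\ref{isen}}]
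Relations \eqref{lag} and \eqref{RH2} remain valid. Now $\lambda=0$, $\beta=\omega/\rho$, and $\dot\beta=\beta$. If $\omega$ is bounded near $X\in F$, then $\beta$ vanishes on almost every trajectory that tends to $X$ in infinite time. By Lemma \ref{flow}(b), $X$ is tame. So \eqref{H} holds. The jump condition for the energy was used only for the first assertion of Lemma \ref{tame}, which we have just replaced. The rest of the proof of Theorem \ref{main} applies as it stands.
\end{proof}

\appendix
\section{Continuity and expansion of the velocity at a tame point}\label{appA}

In this appendix $X\in F$ is tame. By \eqref{lb}, \eqref{om}, and \eqref{exit}, $\omega$ is bounded near $X$, and $S$ and $B$ are Lipschitz there. The first lemma is a counterpart, with vorticity, of the corner estimate in \cite{CFHX}.

\begin{lemma}\label{holder}
Near $X$, $\bu\in W^{1,2}$ and the solution is H\"older continuous. If $X=\MC$, then $\bu(\MC)=0$.
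\end{lemma}

\begin{proof}
Let $E$ be the symmetric part of $\nabla\bu$. By \eqref{def} and uniform subsonicity, $|E|^2\le-C\det E$. Since $\det\nabla\bu=\det E+\omega^2/4$,
\begin{equation}\label{qr}
|\nabla\bu|^2\le-C_1\det\nabla\bu+C_2 .
\end{equation}
For a constant vector $\bar\bu$, the exterior derivative of $(\bu-\bar\bu)\times d\bu$ is $2\det\nabla\bu\,d\xi\wedge d\eta$. This one-form vanishes along any face to which $\bar\bu$ is parallel. Multiply \eqref{qr} by $\chi^2$, where $0\le\chi\le1$ is a cutoff supported in a punctured neighborhood of $X$, and integrate by parts with $\bar\bu=0$. Since $\bu$ is bounded, we get $\int\chi^2|\nabla\bu|^2\le C\int|\nabla\chi|^2+C$. Logarithmic cutoffs show that $\bu\in W^{1,2}$ near $X$.

Let $\mathcal E(r)$ be the integral of $|\nabla\bu|^2$ over $\Delta_r(Y)\cap\Omega$, where $Y$ is near $X$ and this set is a disk, a half-disk, or a sector with vertex $\MC$. In the first two cases, let $\bar\bu$ be the value of $\bu$ at a point of the circular boundary, chosen on the wall for a half-disk. In the third, let $\bar\bu=0$, and note that two independent components of $\bu$ vanish at the two ends of the arc. In each case $|\bu-\bar\bu|\le C\int_{\partial\Delta_r\cap\Omega}|\nabla\bu|$ on the arc. Then \eqref{qr} and Stokes' theorem give
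\[
\mathcal E(r)\le Cr\,\mathcal E'(r)+Cr^2 .
\]
It follows that $\mathcal E(r)\le Cr^{2\alpha}$ for some $\alpha>0$, uniformly for all centers near $X$. By Morrey's lemma, $\bu$ is H\"older continuous. So are $h=B-q^2/2$, $p$, and $\rho$. At $\MC$, the velocity is parallel to both faces, and hence vanishes.
\end{proof}

\begin{lemma}\label{expand}
Suppose that $\bU(X)=0$ and that $\bu$ is not constant near $X$. Put $\Theta=\pi+\sigma$ if $X=\MC$, and $\Theta=\pi$ otherwise, and let $a_k=k\pi/\Theta$. Then, for a suitable origin of $\vartheta$, \eqref{exp} holds with $A>0$ and $a=a_k$ for some $k\ge2$.
\end{lemma}

Note that the total angle of $\MD$ at $X$ is $2\Theta$, and that $a_1\le1<a_2$.

\begin{proof}
Let $z$ be a complex coordinate centered at $X$, and $r=|z|$. If $X\in\Gw$, choose it so that $\Omega$ is locally $\{0<\arg z<\Theta\}$. Let $f$ be the complex conjugate of $\bu-\bu(X)$ in this coordinate. Then $\bU=\bar f-z$ and $zf=r(v_r-iv_\vartheta)$, which is real on the wall. It suffices to prove that
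\begin{equation}\label{goal}
f=A'z^{a_k-1}(1+o(1))\qquad\text{for some $A'\neq0$ and $k\ge1$}.
\end{equation}
Indeed, $k\ge2$ because $f(0)=0$. At a wall point $A'$ is real, so the expansion extends to $\MD$ by reflection. We suppose that \eqref{goal} fails, and reach a contradiction in four steps.

\smallskip
1. We have $2f_{\bar z}=\dv\bu-i\omega$. By \eqref{def} and \eqref{om},
\begin{equation}\label{dbar}
|f_{\bar z}|\le Cq^2|\nabla f|+C\MV .
\end{equation}
Put $\zeta=z^{a_1}$ and $g(\zeta)=zf/\zeta$. At a wall point, extend $g$ by $g(\bar\zeta)=\overline{g(\zeta)}$. Then $g$ is continuous in a disk and locally Lipschitz away from $0$. With $dm$ denoting area, $|g_{\bar\zeta}|\,dm(\zeta)=a_1|f_{\bar z}|\,dm(z)$.

Let $M(r)$ and $\varpi(r)$ be the essential suprema of $|f|$ and $\MV$ on $\{|z|\le r\}$. Let $G(r)$ be the $L^4$ mean of $f_{\bar z}$ on $\{r/2<|z|<2r\}$. Apply the Calder\'on--Zygmund inequality to $g$ times an annular cutoff. Since $q\to0$ at $X$, the gradient term coming from \eqref{dbar} can be absorbed. So the $L^4$ mean of $\nabla f$ on the annulus is at most $CM(4r)/r+C\varpi(4r)$, and
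\begin{equation}\label{G}
G(r)\le C\big(r+M(4r)\big)^2\,\frac{M(4r)}r+C\varpi(4r).
\end{equation}

Suppose that $\int_0G(\varrho)\varrho^{1-a_n}d\varrho<\infty$. By the Cauchy--Pompeiu formula, $g$ differs from
\[
\frac1\pi\int\frac{g_{\bar\zeta}(\zeta')}{\zeta-\zeta'}\Big(\frac\zeta{\zeta'}\Big)^n\,dm(\zeta')
\]
by a holomorphic function, where the integral is over a small disk. Estimate the integral on dyadic annuli, using H\"older's inequality where $|\zeta'|$ is comparable to $|\zeta|$. Expanding the holomorphic function and returning to $f$, we find constants $A_k$ with
\begin{equation}\label{CP}
\Big|f-\sum_{k=1}^nA_kz^{a_k-1}\Big|\le Cr^{a_{n+1}-1}
+Cr\int_0^{r_0/4}G(\varrho)\min\Big\{\Big(\frac\varrho r\Big)^{2-a_n},\Big(\frac\varrho r\Big)^{2-a_{n+1}}\Big\}\frac{d\varrho}\varrho .
\end{equation}
Whenever the right-hand side is $o(r^{a_n-1})$, all the $A_k$ vanish, because \eqref{goal} fails.

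\smallskip
2. Suppose that $M(r)\le Cr^\alpha$ with $0<\alpha<1$. Take $0<\alpha'<\min\{3\alpha,1\}$ and $n$ with $a_n<1+\alpha'<a_{n+1}$. Then $G(r)\le Cr^{\alpha'-1}$ by \eqref{G}, and \eqref{CP} gives $M(r)\le Cr^{\alpha'}$. Starting from Lemma \ref{holder}, we reach $\alpha\ge2/3$ after finitely many repetitions. Hence
\[
G(r)\le Cr+C\varpi(4r).
\]

\smallskip
3. Put $t=\log(r_0/r)$ and $\mathcal N(t)=1+\int_r^{r_0}\varpi(\varrho)\,d\varrho/\varrho$. Then $\mathcal N\le C(1+t)$. Using \eqref{CP} with $a_n<2\le a_{n+1}$, we get $q\le r+|f|\le Cr\mathcal N(t)$. A trajectory starting at radius $r$ thus needs time at least $C^{-1}\int_0^t\mathcal N^{-1}$ to leave $\Delta_{r_0}(X)$. By \eqref{exit},
\[
\mathcal N'(t)=\varpi(r)\le C\exp\Big(-\frac1C\int_0^t\frac{dt'}{\mathcal N(t')}\Big).
\]
The linear bound on $\mathcal N$ gives $\mathcal N'\le C(1+t)^{-\varepsilon}$ for some $\varepsilon\in(0,1)$, and so $\mathcal N\le C(1+t)^{1-\varepsilon}$. This in turn gives $\mathcal N'\le C\exp(-t^\varepsilon/C)$. Therefore $\mathcal N$ is bounded, and $\int_0G(\varrho)\,d\varrho/\varrho<\infty$. Now use \eqref{CP} with $a_n\le2<a_{n+1}$. By dominated convergence, $f=o(r)$.

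\smallskip
4. We have shown that $\bU=-z+o(r)$. All trajectories near $X$ thus tend to $X$, and $\MV=0$ near $X$ by tameness. The annular estimate of Step 1 gives $g\in W^{1,2}$ near $0$. Since $q\le Cr\le C|\zeta|$, inequality \eqref{dbar} gives $|g_{\bar\zeta}|\le C|\zeta|^2|g_\zeta|+C|g|$. The function $g$ does not vanish identically, so the similarity principle yields \eqref{goal}. This is the desired contradiction.
\end{proof}

\section{Counting saddles on a sphere}\label{appB}

The following inequality is of the type found in \cite{Mo,AM}. We include a proof because our function is only continuous at some points.

\begin{lemma}\label{morse}
Let $f$ be continuous on the two-sphere, and let $E_+$ and $E_-$ be finite sets. Suppose that, for every $t$, the maximum of $f$ over each component of $\{f>t\}$ is attained in $E_+$, and the minimum over each component of $\{f<t\}$ is attained in $E_-$. If $X_1,\dots,X_m$ are distinct saddles of orders $\mu_1,\dots,\mu_m$, then
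\[
\sum_i\mu_i\le\#E_++\#E_--2 .
\]
\end{lemma}

\begin{proof}
Let $n_+(t)$ and $n_-(t)$ be the numbers of components of $\{f>t\}$ and $\{f<t\}$. They count the classes of partitions of subsets of $E_\pm$ that vary monotonically with $t$, so they are step functions. Since connecting paths are compact, $n_+$ is right-continuous and $n_-$ is left-continuous. The function $n_+-n_-$ passes from $1$ to $-1$ as $t$ increases. Let $e_\pm(t)$ be the number of points of $E_\pm$ at level $t$, and let $\mu(t)$ be the sum of the $\mu_i$ with $f(X_i)=t$. It suffices to show that the jump of $n_+-n_-$ at $t$ is at least $\mu(t)-e_+(t)-e_-(t)$. This is clear if $\mu(t)=0$.

Otherwise, shorten the arcs of the saddles at level $t$ so that arcs of different saddles are disjoint. Suppose that these arcs lie in $v$ components of $\{f<t\}$. In each of these components, join the free ends by a tree that does not otherwise meet the arcs. We obtain a graph on the sphere, with $j$ components, say. By Euler's formula, it has $\phi=\mu(t)-v+j+1$ faces.

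Components of $\{f<t\}$ that are joined through a saddle merge above level $t$. Hence
\[
n_-(t+)\le n_-(t)-(v-j)+e_-(t).
\]
The graph lies in $\{f\le t\}$. In each sector at each of its saddles, choose a component of $\{f>t\}$ that accumulates at the saddle within this sector; this is possible because there are finitely many components. The chosen component lies in the face containing the sector. The two components chosen on the two sides of an arc merge below level $t$. Since the trees do not separate the sphere, any two faces can be connected by crossing arcs. So at least $\phi-1$ independent mergers occur, and
\[
n_+(t-)\le n_+(t)-(\phi-1)+e_+(t).
\]
As $(v-j)+(\phi-1)=\mu(t)$, the two inequalities give the required bound on the jump.
\end{proof}

\end{document}
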